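\documentclass[oneside,final]{amsart}
\usepackage{mathtools,amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainresult*}{Main result}
\newtheorem*{auxresult*}{Auxiliary result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Ball}{\mathbb B}
\newcommand{\AW}{\mathcal{AW}}
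\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\D}{\,\mathrm d}
\newcommand{\ds}{\mathrm d}
\newcommand{\uY}{\underline Y}

\title[Optimal strong approximation of SDEs with monotone drift]{Optimal strong approximation of SDEs with monotone drift of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stochastic differential equations (SDEs) in $\R^d$ with a maximal monotone drift term and a Lipschitz diffusion coefficient. We construct an adaptive semi-implicit Euler--Maruyama scheme that has strong order $1/2$ in every $L^p$, up to logarithmic factors, in terms of the expected number of steps. This order is optimal. The drift may be discontinuous or singular and may grow arbitrarily fast, and the noise may be degenerate. The result includes reflection in arbitrary convex domains, where the known order was $1/4$. The bound on the number of steps rests on an inequality of It\^o--Tanaka type for monotone vector fields. For non-degenerate additive noise and discontinuous drift of at most exponential growth, a second scheme attains the optimal order $1$, again up to logarithmic factors. As an application, adapted Wasserstein distances between laws of scalar SDEs with discontinuous drift of arbitrary growth can be computed at essentially the Monte Carlo rate.
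\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Most quantities attached to a stochastic model can be computed only by simulation, and so one would like to know which models can be simulated efficiently. For stochastic differential equations (SDEs) with Lipschitz coefficients the answer is classical: $N$ steps of the Euler--Maruyama scheme give a strong error of order $N^{-1/2}$, and in general no method does better.

Hitz and Robinson \cite{HiRo24} met this question for irregular coefficients in their study of model uncertainty. They showed that the synchronous coupling attains the adapted Wasserstein distance between the laws of two scalar SDEs, which reduces the computation of this distance to strong approximation. For a discontinuous drift with a piecewise one-sided Lipschitz condition and exponentially growing local Lipschitz constants, they obtained order $1/2$ in $L^2$ and order $1/(p(p-1))$ in $L^p$ for $p>2$. In this paper we show that a one-sided Lipschitz condition on the drift suffices on its own for the optimal order, in every $L^p$ and in every dimension.

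We study the equation
\begin{equation}\label{eq:sde}
 \ds X_t \in -A(X_t)\D t+b(X_t)\D t+\sigma(X_t)\D W_t,\qquad X_0=x_0\in\R^d,\quad t\in[0,T].
\end{equation}
Here $W$ is an $n$-dimensional Brownian motion, $b$ and $\sigma$ are Lipschitz, and $A$ is a maximal monotone operator whose domain has non-empty interior. Every one-sided Lipschitz drift has the form $b-A$ once its jumps are filled in. Singular repulsion and reflection in a convex set are also of this form. For such equations the best published order that we know of is $1/4$; see Remark~\ref{rem:literature}. Informally, we prove the following.

\begin{mainresult*}
Equation \eqref{eq:sde} can be approximated to accuracy $\varepsilon$ in $L^p$, for any $p\ge1$, with $\varepsilon^{-2}$ steps on average, up to a power of $\log(1/\varepsilon)$. No continuity or growth condition on $A$ and no non-degeneracy condition on $\sigma$ is needed. If the noise is additive and non-degenerate and $A$ grows at most exponentially, then $\varepsilon^{-1}$ steps suffice at the grid points, again up to logarithmic factors. Both exponents are optimal.
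\end{mainresult*}

The general scheme differs from the usual semi-implicit scheme in two ways. First, the resolvent $(\id+\delta A)^{-1}$ is applied after an exponential waiting time with mean $\delta$. The jumps of the scheme are then compensated by a monotone function of its current position, and the squared error is controlled by the largest displacement that the resolvent could cause. Second, $\delta$ is chosen by a finite test, which with high probability keeps this displacement of order $\varepsilon^2$ until the next step.

The main difficulty is to bound the number of steps. A step can be short because the drift is large, and such steps are controlled by the total variation of the drift term. A step can also be short because $A$ varies quickly in the directions of the noise. To count these steps we can use neither a density estimate, as the noise may be degenerate, nor It\^o's formula for a potential, as $A$ need not be a gradient. We use the following substitute.

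\begin{auxresult*}
Let $G$ be a bounded monotone vector field, and let $Y$ be a semimartingale whose diffusion coefficient is $1/2$-H\"older in time in a mean-square sense. Then the expected covariation of $G(Y)$ and $Y$, measured at time scale $s$, is of order at most $\log^2(1/s)$. The constant depends on $G$ only through its supremum norm, and does not depend on the dimension.
\end{auxresult*}

Some structural condition such as monotonicity is necessary, since there are SDEs with smooth bounded coefficients for which no adaptive method has a polynomial rate \cite{Ya17}. As for any implicit method, we suppose that the resolvent can be evaluated; for reflected equations it is the projection onto the domain. We have not optimised the powers of the logarithms. We do not treat diffusion coefficients that are not Lipschitz, and so the second class of equations in \cite{HiRo24} is outside our scope.

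\subsection{Structure of the article}
Section~\ref{sec:background} recalls monotone SDEs and discusses earlier work on their approximation. Section~\ref{sec:prelim} contains the auxiliary result and two lemmas on resolvents. We prove the general part of the main result in Section~\ref{sec:main} (Theorem~\ref{thm:main}) and treat additive noise in Section~\ref{sec:additive} (Theorem~\ref{thm:additive}). In Section~\ref{sec:aw} we return to the adapted Wasserstein distance. The resolvent lemmas and the moment bounds are proved in Appendices~\ref{app:prelim} and~\ref{app:moments}.

\section{Monotone SDEs and their approximation}\label{sec:background}

We write $|\cdot|$ for the Euclidean and Frobenius norms, $|\cdot|_1$ for the $\ell^1$ norm of a vector, $\|\cdot\|_p$ for the norm of $L^p(\P)$, $e_i$ for the standard basis vectors, and $\Ball(x,r)$ for closed balls. The total variation of a path $V$ on $[0,t]$ is $|V|_t$. Constants $c,C\in(0,\infty)$ may change from line to line and never depend on the discretisation parameter $h$.

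\subsection{Maximal monotone operators}
A set-valued map $A$ on $\R^d$ is \emph{monotone} if $\langle a-a',x-x'\rangle\ge0$ whenever $a\in A(x)$ and $a'\in A(x')$. It is \emph{maximal monotone} if it has no proper monotone extension. In this case, for $\delta>0$, the maps
\[
 J_\delta\coloneqq(\id+\delta A)^{-1},\qquad F_\delta\coloneqq\id-J_\delta=\bigl(\id+(\delta A)^{-1}\bigr)^{-1}
\]
are single-valued and defined on all of $\R^d$. We use the following facts from \cite[Chapter II]{Br73}. The resolvent $F$ of any maximal monotone operator, and in particular $F=F_\delta$, is \emph{firmly non-expansive}:
\begin{equation}\label{eq:firm}
 |F(x)-F(y)|^2\le\langle F(x)-F(y),x-y\rangle .
\end{equation}
Hence it is monotone and $1$-Lipschitz. Moreover,
\begin{equation}\label{eq:resolvent}
 F_\delta(x)\in\delta A(J_\delta(x)),\qquad |F_{2\delta}(x)|\le2|F_\delta(x)|,\qquad |F_\delta(x)|\le\delta|a|\quad\text{for }a\in A(x).
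\end{equation}
A maximal monotone operator is locally bounded in the interior of its domain $\dom A$. The sum of two such operators is maximal monotone if the domain of one meets the interior of the domain of the other.

\subsection{SDEs with monotone drift}

\begin{assumption}\label{ass:main}
There exist $z\in\R^d$ and $\rho,\kappa,L\in(0,\infty)$ such that:
\begin{enumerate}[label=(A\arabic*)]
 \item $A$ is maximal monotone, $\Ball(z,\rho)\subseteq\dom A$, and $|a|\le\kappa$ for all $x\in\Ball(z,\rho)$ and $a\in A(x)$;
 \item $b\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times n}$ are $L$-Lipschitz, and $|b(z)|\vee|\sigma(z)|\le L$;
 \item $|x_0-z|\le\kappa$, and $|F_\delta(x_0)|\le\kappa\sqrt\delta$ for all $\delta\in(0,1]$.
\end{enumerate}
\end{assumption}

Condition (A1) holds for every maximal monotone operator whose domain has an interior point. By \eqref{eq:resolvent}, condition (A3) holds for every $x_0\in\dom A$, after enlarging $\kappa$.

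A \emph{solution} of \eqref{eq:sde} is a pair $(X,K)$ of continuous adapted processes, with $X$ taking values in the closure of $\dom A$ and $K$ of finite variation, such that
\[
 X_t=x_0+\int_0^tb(X_s)\D s+\int_0^t\sigma(X_s)\D W_s-K_t,\qquad K_0=0,
\]
and such that, almost surely, for all continuous paths $u,v$ with $v_t\in A(u_t)$,
\begin{equation}\label{eq:solution}
 \langle X_t-u_t,\ds K_t-v_t\D t\rangle\quad\text{is a non-negative measure}.
\end{equation}
Under Assumption~\ref{ass:main} there is a unique strong solution, by C\'epa's theorem \cite{Ce98}.

\begin{example}
Assumption~\ref{ass:main} covers the following, with any Lipschitz $b$ and $\sigma$.
\begin{enumerate}[label=(\roman*)]
 \item Reflection in any closed convex set with non-empty interior. Here $A$ is the normal cone and $J_\delta$ is the projection.
 \item Subdifferentials of convex potentials whose domain has an interior point. Examples are dry friction, and the potential $-\beta\sum_{i<j}\log(x_j-x_i)$ of Dyson's Brownian motion for every $\beta>0$, including the values for which particles collide \cite{CeLe97}.
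 \item Monotone vector fields on $\R^d$ that are not gradients, with arbitrary growth and with discontinuities at places where $\sigma$ vanishes.
\end{enumerate}
\end{example}

\subsection{Numerical methods}

\begin{remark}\label{rem:literature}~
\begin{enumerate}[label=(\roman*)]
 \item For one-sided Lipschitz drift, order $1/2$ is known for semi-implicit \cite{Hu96,HiMaSt02}, tamed \cite{HuJeKl12} and adaptive \cite{FaGi20} schemes. These results assume local Lipschitz continuity together with a growth bound on the local Lipschitz constant.
 \item For discontinuous drift, order $1/2$, in some cases up to an arbitrarily small loss, is known when the drift is bounded and the noise is non-degenerate \cite{DaGeLe23}. It is also known when the drift is piecewise Lipschitz and the noise does not degenerate across a smooth surface of discontinuity \cite{LeSz17,NeSzSz19}. In dimension one, \cite{HiRo24} combines finitely many jumps with exponential growth.
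 \item For reflection in a general convex domain, projection and penalisation methods have error at most $C(h\log(1/h))^{1/4}$, and the exponent improves to $1/2$ for polyhedra \cite{Pe95,Sl01,Sl13}. Euler--Peano schemes reach order $1/2$ \cite{Sl01,ChHuCa26}, but they solve a Skorokhod problem along the Brownian path within each step.
 \item Schemes for multivalued equations are studied in \cite{Pe00,Be03,LeNg04}. Eisenmann, Kov\'acs, Kruse and Larsson \cite{EiKoKrLa22} prove order $1/4$ for the semi-implicit scheme under additional conditions on $A$. This and the work in (iii) are the closest predecessors of Theorem~\ref{thm:main}.
\end{enumerate}
\end{remark}

\begin{remark}[lower bounds]\label{rem:lower}
Our optimality statements refer to the following classical bounds; cf.\ \cite{ClCa80,HoMuRi01}. Consider a method that evaluates a scalar Brownian motion at $N$ sites on average. The sites may be chosen sequentially and with the help of independent randomness. Add the site $T$. Given the observations, $W$ consists of independent Brownian bridges over intervals of lengths $l_i$. For $X=W$, the mean squared error in $L^2([0,T])$ is therefore at least
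\[
 \tfrac16\E\Bigl[\sum\nolimits_i l_i^2\Bigr]\ge\frac{T^2}{6(N+1)}.
\]
For the Ornstein--Uhlenbeck process, with $X_T=W_T-\int_0^Te^{t-T}W_t\D t$, the mean squared error at time $T$ is at least
\[
 \tfrac1{12}e^{-2T}\E\Bigl[\sum\nolimits_i l_i^3\Bigr]\ge\frac{e^{-2T}T^3}{12(N+1)^2}.
\]
\end{remark}

\section{Preliminary results}\label{sec:prelim}

\subsection{An inequality of It\^o--Tanaka type}
Let $G\colon\R^d\to\R^d$ be Borel and monotone with $|G|\le1$, and let $\xi$ be a standard Gaussian vector in $\R^n$. For $x\in\R^d$, $S\in\R^{d\times n}$ and $s>0$, define
\[
 q_G(x,S,s)\coloneqq\frac1{\sqrt s}\,\E\bigl[\langle G(x+\sqrt s\,S\xi),S\xi\rangle\bigr].
\]
For smooth $G$ this is a Gaussian average of $\operatorname{tr}(S^\top\nabla G\,S)$. If $G$ is the gradient of a convex function, this trace is the second-order term in It\^o's formula, which bounds its integral along a semimartingale. The next result needs no potential.

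\begin{proposition}\label{prop:tanaka}
Let $Y_t=Y_0+\int_0^tS_u\D W_u+V_t$ on $[0,T]$, where $S$ is progressively measurable and $V$ is adapted, c\`adl\`ag and of finite variation. Suppose that, for some $\Gamma<\infty$ and all $u\in(0,T)$,
\begin{equation}\label{eq:Gamma}
 \E[|V|_T]\le\Gamma,\qquad \E\int_0^T|S_t|^2\D t\le\Gamma^2,\qquad \E\int_u^T|S_t-S_{t-u}|^2\D t\le\Gamma^2u.
\end{equation}
Then there is a constant $C$, depending only on $T$, such that for every $G$ as above and every $s>0$,
\[
 I(s)\coloneqq\E\int_0^Tq_G(Y_t,S_t,s)\D t\le C\,\Gamma\bigl(1+\log^+(1/s)\bigr)^2 .
\]
\end{proposition}

\begin{proof}
We first record three properties of $q=q_G$. For any $v\in\R^d$ the function $r\mapsto\langle G(x+rv),v\rangle$ is non-decreasing, and $\E[\langle G(x),S\xi\rangle]=0$. Hence
\begin{equation}\label{eq:q1}
 0\le q(x,S,s)\le|S|/\sqrt s,\qquad\text{and}\qquad s\mapsto\sqrt s\,q(x,S,s)\text{ is non-decreasing}.
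\end{equation}
Next, $q(x,S,s)=s^{-1}\E[\langle G(x+SW_s),SW_s\rangle]$ and $\E[W_s\mid W_{s+u}]=\frac s{s+u}W_{s+u}$. This gives
\begin{equation}\label{eq:q2}
 \E[q(x+SW_u,S,s)]=q(x,S,s+u).
\end{equation}
Finally, we claim that for all $x,x',S,S'$ and $\theta\in(0,1]$,
\begin{equation}\label{eq:q3}
 q(x',S',s)\le(1+\theta)\,q\bigl(x,S,(1+\theta)^2s\bigr)+\frac{2|x-x'|}{\theta s}+\frac{3|S-S'|}{\theta\sqrt s}.
\end{equation}
To see this, put $y=x+(1+\theta)\sqrt s\,S\xi$ and $y'=x'+\sqrt s\,S'\xi$. Since $\langle G(y)-G(y'),y-y'\rangle\ge0$ and $|G|\le1$,
\[
 \theta\sqrt s\,\langle G(y')-G(y),S\xi\rangle\le2|x-x'|+2\sqrt s\,|(S-S')\xi| .
\]
Also $\langle G(y'),S'\xi\rangle\le\langle G(y'),S\xi\rangle+|(S-S')\xi|$. Taking expectations yields \eqref{eq:q3}.

We now compare $I$ at two scales. For $t\in[s,T]$ let $\hat Y_t\coloneqq Y_{t-s}+S_{t-s}(W_t-W_{t-s})$. By Fubini's theorem, the Cauchy--Schwarz inequality, the It\^o isometry and \eqref{eq:Gamma},
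\[
 \E\int_s^T|Y_t-\hat Y_t|\D t\le s\,\E[|V|_T]+\sqrt T\biggl(\int_0^s\E\int_s^T|S_{t-s+u}-S_{t-s}|^2\D t\D u\biggr)^{1/2}\le(1+\sqrt T)\Gamma s.
\]
Similarly, $\E\int_s^T|S_t-S_{t-s}|\D t\le\Gamma\sqrt{Ts}$. Apply \eqref{eq:q3} with $(x',S')=(Y_t,S_t)$ and $(x,S)=(\hat Y_t,S_{t-s})$, and then apply \eqref{eq:q2} conditionally on the past at time $t-s$. By \eqref{eq:q1}, the times $t\le s\wedge T$ contribute at most $\Gamma$ to $I(s)$. We obtain, for all $s>0$,
\begin{equation}\label{eq:recursion}
 I(s)\le(1+\theta)\,I\bigl(s+(1+\theta)^2s\bigr)+C\Gamma/\theta .
\end{equation}
For $s\ge1$, \eqref{eq:q1} gives $I(s)\le\sqrt T\,\Gamma$. For $s<1$, let $k=\lceil\log_2(1/s)\rceil$ and $\theta=1/k$. Each application of \eqref{eq:recursion} at least doubles the scale, so $k$ applications give
\[
 I(s)\le(1+1/k)^k\bigl(\sqrt T\,\Gamma+C\Gamma k^2\bigr).\qedhere
\]
\end{proof}

\subsection{Two lemmas on resolvents}
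The first lemma shows that finitely many evaluations control $F_\delta$ on a polytope, even one with empty interior. The second shows that, where $F_\delta$ is small, a failure of this control is detected by $q_G$. Both are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:polytope}
Let $F$ satisfy \eqref{eq:firm}, let $x\in\R^d$ and $h>0$, and let $\mathcal V=-\mathcal V$ be a finite subset of $\R^d$. Suppose that $\langle F(x+w)-F(x),w\rangle\le h^2$ for all $w\in\mathcal V$. Then $|F(x+y)-F(x)|\le3h$ for all $y$ in the convex hull of $\mathcal V$.
\end{lemma}

\begin{lemma}\label{lem:detect}
Let $A$ be maximal monotone and let $\delta,h>0$. There is a continuous monotone map $G\colon\R^d\to\R^d$ with $|G|\le1$ that has the following property for all $x\in\R^d$, $S\in\R^{d\times n}$ and $s>0$. If $|F_\delta(x)|\le8h$ and
\[
 \langle F_\delta(x+w)-F_\delta(x),w\rangle>h^2\quad\text{for some }w\in\{\pm\sqrt s\,Se_i:1\le i\le n\},
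\]
then $q_G(x,S,s)\ge c_0h/s$, where $c_0=(45\sqrt2\,e^4)^{-1}$.
\end{lemma}

\section{Monotone drift of arbitrary growth}\label{sec:main}

Throughout this section, Assumption~\ref{ass:main} holds. Constants depend only on $T,n,\rho,\kappa,L$ and on the moment under consideration.

\subsection{An adaptive semi-implicit Euler--Maruyama scheme}
Fix $h\in(0,1/4]$ and set
\[
 \ell\coloneqq n\log^2(1/h),\qquad m\coloneqq\lceil4\log_2(1/h)\rceil,\qquad h_*\coloneqq2^{-m}h\in(h^5/2,h^5].
\]
We call a step size $\delta$ \emph{admissible} at $x\in\R^d$ if
\begin{align}
 |F_\delta(x)|&\le8h,\tag{T1}\label{eq:T1}\\
 \langle F_\delta(x+w)-F_\delta(x),w\rangle&\le h^2\quad\text{for all }w\in\{\pm\ell\sqrt\delta\,\sigma(x)e_i:1\le i\le n\}.\tag{T2}\label{eq:T2}
\end{align}
Let $H(x)$ be the largest element of $\{h,h/2,\dots,2h_*\}$ that is admissible at $x$. If there is none, let $H(x)=h_*$.

\begin{definition}[adaptive semi-implicit scheme]\label{def:scheme}
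Let $E_0,E_1,\dots$ be independent standard exponential variables, independent of $W$. Set $t_0=0$ and $Y_0=x_0$. For $k\ge0$, set $h_k\coloneqq H(Y_{t_k})$, $t_{k+1}\coloneqq t_k+h_kE_k$, and
\begin{align*}
 Y_t&\coloneqq Y_{t_k}+\sigma(Y_{t_k})(W_t-W_{t_k}),\qquad t\in[t_k,t_{k+1}),\\
 Y_{t_{k+1}}&\coloneqq J_{h_k}(Y_{t_{k+1}-})+h_kb(Y_{t_k}).
\end{align*}
We write $\uY_t\coloneqq Y_{t_k}$ for $t\in[t_k,t_{k+1})$, and $N_t\coloneqq\max\{k:t_k\le t\}$.
\end{definition}

Each step uses one value of each of $W$, $b$ and $\sigma$, and at most $(2n+1)m+1$ values of the resolvent. The path of $\uY$ on $[0,T]$ and the value $Y_T$ are thus computed from $N_T+1$ values of $W$.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:main} holds and let $p\ge1$. There is a constant $C$, depending only on $p,T,n,\rho,\kappa,L$, such that for all $h\in(0,1/4]$,
\begin{equation}\label{eq:error}
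 \E\Bigl[\sup_{t\in[0,T]}|X_t-Y_t|^p\Bigr]^{1/p}+\E\biggl[\int_0^T|X_t-\uY_t|^p\D t\biggr]^{1/p}\le Ch^{1/2}
\end{equation}
and
\begin{equation}\label{eq:cost}
 \E[N_T]\le Ch^{-1}\log^7(1/h).
\end{equation}
\end{theorem}

\begin{remark}~
\begin{enumerate}[label=(\roman*)]
 \item By Remark~\ref{rem:lower}, the relation between error and cost is optimal for this class of equations, up to the logarithmic factor.
 \item Evaluating the drift at random times to remove a bias is a known device; see \cite{JeNe09,KrWu19}. Exponential waiting times are used for irregular drifts by Zhang \cite{Zh23}. Steps that shrink where the drift is large, as in \eqref{eq:T1}, are used by Fang and Giles \cite{FaGi20}. Steps that shrink near a given smooth surface are used by Neuenkirch, Sz\"olgyenyi and Szpruch \cite{NeSzSz19}, who credit work of Giles and Ramanan on reflected diffusions. The test \eqref{eq:T2} requires no knowledge of where the drift is irregular.
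\end{enumerate}
\end{remark}

We prove \eqref{eq:error} in Section~\ref{sec:error} and \eqref{eq:cost} in Section~\ref{sec:cost}, after some preparations. Set $S_t\coloneqq\sigma(\uY_t)$ and, for $t\in(t_k,t_{k+1}]$,
\[
 \delta_t\coloneqq h_k,\qquad f_t\coloneqq F_{h_k}(Y_{t-}),\qquad\Delta_t\coloneqq h_kb(Y_{t_k})-f_t .
\]
Let $(\F_t)$ be the usual augmentation of the filtration generated by $W$ and $N$. Then $W$ is an $(\F_t)$-Brownian motion, and $\delta,f,\Delta$ are predictable. Given $\F_{t_k}$, the variable $E_k$ is standard exponential and $W_{t_k+\cdot}-W_{t_k}$ is an independent Brownian motion. By lack of memory, $\tilde N_t\coloneqq N_t-\int_0^t\delta_s^{-1}\D s$ is a martingale, and
\begin{equation}\label{eq:dY}
 \ds Y_t=S_t\D W_t+\Delta_t\D N_t=S_t\D W_t+\bigl(b(\uY_t)-\delta_t^{-1}f_t\bigr)\D t+\Delta_t\D\tilde N_t .
\end{equation}
Since $h_k\ge h_*$, the variable $N_t$ is dominated by a Poisson variable with mean $t/h_*$. Define
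\[
 \K_t\coloneqq\int_0^t|f_s|\D N_s,\qquad\Theta_t\coloneqq\int_0^t\delta_s\D N_s .
\]
The compensator of $\Theta_t$ is $t$, and so
\begin{equation}\label{eq:sum-h}
 \E\Bigl[\sum_{k\le N_T}h_k\Bigr]\le\E[\Theta_T]+h\le T+1 .
\end{equation}
The following bounds are proved in Appendix~\ref{app:moments}.

\begin{lemma}\label{lem:moments}
For every $p\ge1$, the $L^p$ norms of $\sup_{t\le T}|X_t-z|$, $|K|_T$, $\sup_{t\le T+1}|Y_t-z|$, $\K_{T+1}$ and $\Theta_{T+1}$ are at most $C$.
\end{lemma}

In particular, $B\coloneqq1+\max_{k\le N_T}(|b(Y_{t_k})|+|\sigma(Y_{t_k})|)$ has bounded moments of all orders. We call an event \emph{negligible} if, for each $r>0$, its probability is at most $C_rh^r$. Let $\G$ be the event that
\[
 \ell\sqrt{h_*}\,B\le h^2\qquad\text{and}\qquad|W_t-W_{t_k}|_1\le\ell\sqrt{h_k}\quad\text{for all }k\le N_T,\ t\in[t_k,t_{k+1}].
\]

\begin{lemma}\label{lem:push}
The complement of $\G$ is negligible. On $\G$ we have
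\begin{equation}\label{eq:osc-f}
 |f_t-F_{h_k}(Y_{t_k})|\le3h\qquad\text{for all }k\le N_T,\ t\in(t_k,t_{k+1}].
\end{equation}
Moreover, $\Phi\coloneqq\sup_{0<t\le T}|f_t|$ satisfies $\|\Phi\|_p\le Ch$ for every $p\ge1$.
\end{lemma}

\begin{proof}
The first condition in $\G$ fails only if $B>h^{-1/2}/\ell$, which is negligible by Markov's inequality. The maximum of a scalar Brownian motion up to an independent standard exponential time is exponential with rate $\sqrt2$. So the second condition fails with probability at most $(1+T/h_*)\,2n\exp(-\sqrt2\,\ell/n)$, which is also negligible.

We now work on $\G$ and let $k\le N_T$. Condition \eqref{eq:T2} holds at $x=Y_{t_k}$ with $\delta=h_k$. For $h_k>h_*$ this is true by definition. For $h_k=h_*$ it holds because $F_\delta$ is $1$-Lipschitz and $|w|\le h^2$. Further, for $t\in(t_k,t_{k+1}]$, the increment $Y_{t-}-Y_{t_k}$ lies in the convex hull of the vectors $w$ in \eqref{eq:T2}. Lemma~\ref{lem:polytope} gives \eqref{eq:osc-f}.

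Let $\Phi_k\coloneqq\sup_{t\in(t_k,t_{k+1}]}|f_t|$ and $\phi_k\coloneqq|f_{t_{k+1}}|$. If $h_k>h_*$, then $\Phi_k\le11h$ by \eqref{eq:T1} and \eqref{eq:osc-f}. Suppose that $h_k=h_*$. If $k=0$, then (A3) gives $\Phi_0\le(\kappa+1)h$. If $k\ge1$, let $u=J_{h_{k-1}}(Y_{t_k-})$. Then $f_{t_k}/h_{k-1}\in A(u)$, so $|F_{h_*}(u)|\le\phi_{k-1}$ by \eqref{eq:resolvent}. Since $F_{h_*}$ is $1$-Lipschitz,
\begin{equation}\label{eq:finest}
 \Phi_k\le\phi_{k-1}+h_{k-1}B+h^2 .
\end{equation}
Let $i\le k$ be the smallest index such that $\phi_j>11h$ for all $i\le j<k$. Then $h_j=h_*$ for $i\le j\le k$, and $k-i\le\K_T/h$. Either $i=0$ or $\phi_{i-1}\le11h$, and so $\Phi_i\le(12+\kappa+B)h$. As $h_*B\le h^2$, inequality \eqref{eq:finest} gives $\Phi_j\le\Phi_{j-1}+2h^2$ for $i<j\le k$. Hence
\[
 \Phi\le(12+\kappa+B+2\K_T)\,h\qquad\text{on }\G .
\]
On the whole space we have $\Phi\le\kappa+\sup_{t\le T}|Y_t-z|$. The last claim now follows from Lemma~\ref{lem:moments} and H\"older's inequality.
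\end{proof}

\subsection{Strong convergence}\label{sec:error}

\begin{proof}[Proof of \eqref{eq:error}]
By Brownian scaling and \eqref{eq:sum-h},
\[
 \E\biggl[\sum_{k\le N_T}\int_{t_k}^{t_{k+1}}|W_t-W_{t_k}|^{2p}\D t\biggr]=C\,\E\Bigl[\sum_{k\le N_T}h_k^{1+p}\Bigr]\le Ch^p .
\]
On these intervals $|Y_t-\uY_t|\le B|W_t-W_{t_k}|$, so the Cauchy--Schwarz inequality gives, for every $p\ge1$,
\begin{equation}\label{eq:one-step}
 \E\int_0^T|Y_t-\uY_t|^p\D t\le Ch^{p/2}.
\end{equation}
It therefore suffices to bound $D^*_t\coloneqq\sup_{s\le t}|D_s|$, where $D\coloneqq X-Y$.

Put $u_t\coloneqq Y_{t-}-f_t=J_{\delta_t}(Y_{t-})$. Then $\delta_t^{-1}f_t\in A(u_t)$, and both $u$ and $\delta^{-1}f$ extend continuously to each interval $[t_k,t_{k+1}]$. We apply \eqref{eq:solution} on each of these intervals. Since $D_{t-}=(X_t-u_t)-f_t$,
\begin{equation}\label{eq:key}
 -\langle D_{t-},\ds K_t-\delta_t^{-1}f_t\D t\rangle\le\langle f_t,\ds K_t\rangle-\delta_t^{-1}|f_t|^2\D t\le\Phi\D|K|_t .
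\end{equation}
By It\^o's formula, \eqref{eq:dY}, \eqref{eq:key} and (A2), for $t\le T$,
\begin{equation}\label{eq:ito}
 |D_t|^2\le C\int_0^t|D_s|^2\D s+C\mathcal E+M_t,
\end{equation}
where
\begin{align*}
 \mathcal E&\coloneqq\int_0^T|Y_s-\uY_s|^2\D s+\Phi\,|K|_T+\int_0^T|\Delta_s|^2\D N_s,\\
 M_t&\coloneqq2\int_0^t\langle D_{s-},(\sigma(X_s)-S_s)\D W_s\rangle-2\int_0^t\langle D_{s-},\Delta_s\rangle\D\tilde N_s .
\end{align*}
The last term of $\mathcal E$ is at most $2\Phi\K_T+2hB^2\Theta_T$. Thus \eqref{eq:one-step} and Lemmas~\ref{lem:moments} and~\ref{lem:push} give $\|\mathcal E\|_p\le Ch$. The quadratic variation of the local martingale $M$ satisfies
\[
 [M]_t\le C(D^*_t)^2\Bigl(\int_0^t|D_s|^2\D s+\mathcal E\Bigr).
\]
All moments of $D^*_T$ are finite by Lemma~\ref{lem:moments}. Applying the Burkholder--Davis--Gundy and Young inequalities to \eqref{eq:ito}, we find
\[
 \E[(D^*_t)^{2p}]\le\tfrac12\E[(D^*_t)^{2p}]+C\int_0^t\E[(D^*_s)^{2p}]\D s+C\,\E[\mathcal E^p].
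\]
Gronwall's lemma gives $\E[(D^*_T)^{2p}]\le Ch^p$.
\end{proof}

\subsection{The number of steps}\label{sec:cost}
We first check that Proposition~\ref{prop:tanaka} applies to the scheme.

\begin{lemma}\label{lem:Gamma}
The processes $S$ and $V\coloneqq\int_0^\cdot\Delta_s\D N_s$ satisfy \eqref{eq:Gamma} on $[0,T+1]$, with $\Gamma\le C$.
\end{lemma}

\begin{proof}
Write $T'=T+1$. By Lemma~\ref{lem:moments}, both $\E[|V|_{T'}^2]$ and $\E\int_0^{T'}|S_t|^2\D t$ are at most $C$. For the third condition, write $\uY_t=x_0+P_t+V_t$, where
\[
 P_t\coloneqq\sum_{k\,:\,t_{k+1}\le t}\pi_k,\qquad\pi_k\coloneqq\sigma(Y_{t_k})(W_{t_{k+1}}-W_{t_k}).
\]
Given $\F_{t_k}$ and $E_k$, the time $t_{k+1}$ is known, and $\pi_k$ is centred with second moment $|S_{t_k}|^2(t_{k+1}-t_k)$. The variables $\pi_k\mathbf 1_{\{t-u<t_{k+1}\le t\}}$, $k\ge0$, are therefore orthogonal. Integrating in $t$,
\[
 \int_u^{T'}\E[|P_t-P_{t-u}|^2]\D t\le u\,\E\Bigl[\sum_{k\,:\,t_{k+1}\le T'}|S_{t_k}|^2(t_{k+1}-t_k)\Bigr]\le u\,\E\int_0^{T'}|S_t|^2\D t .
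\]
Also $\int_u^{T'}|V_t-V_{t-u}|^2\D t\le u|V|_{T'}^2$. We conclude by the Lipschitz continuity of $\sigma$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cost}]
If $h_k<h$, then $2h_k$ is not admissible at $Y_{t_k}$. So each index $k\le N_T$ is of one of three types:
\begin{enumerate}[label=(\alph*)]
 \item $h_k=h$;
 \item $h_k<h$, and \eqref{eq:T1} fails at $Y_{t_k}$ for the step size $2h_k$;
 \item $h_k<h$, and \eqref{eq:T1} holds but \eqref{eq:T2} fails at $Y_{t_k}$ for the step size $2h_k$.
\end{enumerate}
By \eqref{eq:sum-h}, the expected number of indices of type (a) is at most $(T+1)/h$.

For an index of type (b), \eqref{eq:resolvent} gives $|F_{h_k}(Y_{t_k})|>4h$. On $\G$, it follows from \eqref{eq:osc-f} that $|f_{t_{k+1}}|>h$. So on $\G$ there are at most $1+\K_T/h$ such indices. The complement of $\G$ contributes at most $\|N_T+1\|_2\,\P[\G^c]^{1/2}\le C$ to the expectation. The expected number of indices of type (b) is thus at most $C/h$.

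For type (c), fix $\delta\in\{h/2,\dots,h_*\}$, and let $\mathcal I_\delta$ be the set of indices $k\le N_T$ of type (c) with $h_k=\delta$. The event $\{k\in\mathcal I_\delta\}$ belongs to $\F_{t_k}$. Let $G$ be the map that Lemma~\ref{lem:detect} provides for the pair $(2\delta,h)$, and let $s\coloneqq2\delta\ell^2$. For $k\in\mathcal I_\delta$ the lemma gives $q_G(Y_{t_k},S_{t_k},s)\ge c_0h/s$. By \eqref{eq:q2}, \eqref{eq:q1} and $\delta\le s$, we have on $\{k\in\mathcal I_\delta\}$
\begin{align*}
 \E\biggl[\int_{t_k}^{t_{k+1}\wedge(t_k+\delta)}q_G(Y_t,S_t,s)\D t\biggm|\F_{t_k}\biggr]
 &=\int_0^\delta e^{-u/\delta}\,q_G(Y_{t_k},S_{t_k},s+u)\D u\\
 &\ge\frac\delta{\sqrt2\,e}\,q_G(Y_{t_k},S_{t_k},s)\ge\frac{c_0h}{2\sqrt2\,e\,\ell^2}.
\end{align*}
The intervals of integration are disjoint subsets of $[0,T+1]$, and $q_G\ge0$. We sum over $k$ and apply Proposition~\ref{prop:tanaka} with Lemma~\ref{lem:Gamma}. Since $s\ge h^5$,
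\[
 \E[\#\mathcal I_\delta]\le\frac{C\ell^2}h\,\E\int_0^{T+1}q_G(Y_t,S_t,s)\D t\le Ch^{-1}\log^6(1/h).
\]
There are $m\le C\log(1/h)$ values of $\delta$. This proves \eqref{eq:cost} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{SDEs with additive noise}\label{sec:additive}

For additive noise one can hope for order $1$ at the grid points. When the drift has a jump, methods that evaluate $W$ at fixed times cannot exceed order $3/4$, even in dimension one \cite{MuYa23,El24}. Yaroslavtseva \cite{Ya22} reached order $1$ with an adaptive method, for scalar equations with piecewise smooth coefficients. We obtain this order, up to logarithms, in any dimension and with no condition on the set of discontinuities. In this section constants may depend on all the data.

\begin{assumption}\label{ass:additive}
In addition to Assumption~\ref{ass:main}, suppose that:
\begin{enumerate}[label=(\roman*)]
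 \item $n=d$, and $\sigma$ is constant and invertible;
 \item $\dom A=\R^d$, and there are $\gamma>0$ and $\eta\in(0,2)$ with $|a|\le\gamma\exp(\gamma|x|^\eta)$ for all $x\in\R^d$ and $a\in A(x)$.
\end{enumerate}
\end{assumption}

Fix a Borel selection $a(x)\in A(x)$ and set $g\coloneqq b-a$. Let $\osc_r(x)$ be the diameter of $A(\Ball(x,r))$, and let
\[
 \omega_r(x)\coloneqq\max_{1\le i\le d}\max_\pm|a(x\pm re_i)-a(x)| .
\]
For $h\in(0,1/4]$, put $\lambda\coloneqq\log(1/h)$, $h_\circ\coloneqq2^{-\lceil\log_2(1/h)\rceil}h\in(h^2/2,h^2]$ and $g^h\coloneqq g\mathbf 1_{\{|g|\le1/h\}}$. In this section, $H(x)$ is the largest $\delta\in\{h,h/2,\dots,2h_\circ\}$ such that
\begin{equation}\label{eq:T3}
 \omega_{2\lambda\sqrt{d\delta}}(x)\le h/\sqrt\delta,
\end{equation}
and $H(x)=h_\circ$ if there is none. We combine this rule with a randomised Euler step, as in \cite{JeNe09,KrWu19}.

\begin{definition}[adaptive randomised scheme]
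Let $U_0,U_1,\dots$ be independent uniform variables on $(0,1)$, independent of $W$. Set $t_0=0$ and $y_0=x_0$. While $t_k<T$, set $t_{k+1}\coloneqq(t_k+H(y_k))\wedge T$, $h_k\coloneqq t_{k+1}-t_k$, and
\[
 Z_t\coloneqq y_k+\sigma(W_t-W_{t_k})\ \text{ for }t\in[t_k,t_{k+1}),\qquad y_{k+1}\coloneqq Z_{t_{k+1}-}+h_k\,g^h(Z_{t_k+U_kh_k}).
\]
Let $N$ be the number of steps, so that $t_N=T$.
\end{definition}

\begin{theorem}\label{thm:additive}
Suppose that Assumption~\ref{ass:additive} holds and let $p\ge1$. Then, for all $h\in(0,1/4]$,
\[
 \E\Bigl[\max_{k\le N}|X_{t_k}-y_k|^p\Bigr]^{1/p}\le Ch\log(1/h),\qquad\E[N]\le Ch^{-1}\log^3(1/h).
\]
\end{theorem}

By Remark~\ref{rem:lower}, this is optimal up to logarithmic factors.

We use two consequences of Assumption~\ref{ass:additive}. First, $K$ is absolutely continuous with $\dot K_t\in A(X_t)$ for almost every $t$. Indeed, \eqref{eq:interior-K} holds with $\rho=1$ around any centre $z$, and gives $\ds|K|_t\le C_z\D t$ on $\{|X_t-z|\le1/2\}$. The inclusion then follows from \eqref{eq:solution} and maximality.

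Second, $X^*\coloneqq\sup_{t\le T}|X_t|$ satisfies $\P[X^*\ge R]\le Ce^{-cR^2}$. Indeed, $(1+|X|^2)^{1/2}$ has drift at most $C(1+|X|^2)^{1/2}$, and its martingale part has bounded quadratic variation on $[0,T]$. The tail bound follows from Gronwall's lemma and the exponential martingale inequality.

\begin{lemma}\label{lem:osc}
For all $x\in\R^d$ and $r>0$, we have $\osc_r(x)\le C\omega_{2\sqrt d\,r}(x)$. Moreover, there is a random variable $\Xi$ with finite moments of all orders such that
\begin{equation}\label{eq:occupation}
 \int_0^T\osc_r(X_t)\D t\le\Xi\,r\log(e/r)\qquad\text{for all }r\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in\Ball(x,r)$, $a'\in A(y)$ and $w=a'-a(x)$. Choose $v=x\pm2\sqrt d\,re_i$ with $\langle w,v-x\rangle\ge2r|w|$. By monotonicity,
\[
 r|w|\le\langle w,v-y\rangle\le\langle a(v)-a(x),v-y\rangle\le(2\sqrt d+1)\,r\,\omega_{2\sqrt d\,r}(x).
\]
This proves the first claim.

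Fix $r\in(0,1]$ and $R\in\N$, and let $\varphi\coloneqq\osc_r\mathbf 1_{\Ball(0,R)}$. Let $\psi=\psi(R)\ge1$ be a bound for $|b|+|A|$ on $\Ball(0,R+3+2\sqrt d)$, chosen with $\psi\le C\exp(CR^\eta)$. A monotone map has locally bounded variation, and its variation on a ball of radius $\varrho$ is at most $C\varrho^{d-1}$ times its oscillation there \cite[Section 5]{AlAm99}. Together with the first claim, this gives $\int_{\Ball}\varphi\le Cr\psi\varrho^{d-1}$ for every ball $\Ball$ of radius $\varrho\le1$. Covering $\R^d$ by balls of radius $\sqrt t$, we obtain
\[
 \sup_x\E[\varphi(x+\sigma W_t)]\le Cr\psi/\sqrt t\qquad\text{for }t\le1.
\]
So $\int_0^{\psi^{-2}}\varphi(x+\sigma W_t)\D t$ has mean at most $Cr$, uniformly in $x$. By the Markov property, its $j$th moment is at most $j!\,(Cr)^j$.

Up to the exit time $\tau_R$ from $\Ball(0,R)$, the drift of $X$ is bounded by $\psi$. On any time interval of length $\psi^{-2}$, this drift is removed by a Girsanov transformation whose density and inverse density have moments bounded independently of $R$. We apply the Cauchy--Schwarz inequality on each of $\lceil T\psi^2\rceil$ such intervals, and find $\|\int_0^{T\wedge\tau_R}\osc_r(X_t)\D t\|_{2p}\le Cr\psi^2$. Since $\eta<2$,
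\[
 \Bigl\|\int_0^T\osc_r(X_t)\D t\Bigr\|_p\le Cr\sum_{R\ge1}\psi(R)^2\,\P[X^*\ge R-1]^{1/(2p)}\le Cr .
\]
It follows that $\sup_{j\ge0}\frac{2^j}{1+j}\int_0^T\osc_{2^{-j}}(X_t)\D t$ lies in $L^p$ for all $p\ge2$. As $\osc_r$ is non-decreasing in $r$, this gives \eqref{eq:occupation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Define $Y_t\coloneqq Z_t+\int_{t_k}^tg^h(Z_s)\D s$ on $[t_k,t_{k+1})$, and $Y_T\coloneqq y_N$. Then $Y_{t_k}=y_k$ and $|Y-Z|\le1$. The jump of $Y$ at $t_{k+1}$ is
\[
 \vartheta_k\coloneqq h_k\,g^h(Z_{t_k+U_kh_k})-\int_{t_k}^{t_{k+1}}g^h(Z_s)\D s .
\]
It satisfies $|\vartheta_k|\le2$ and is centred given $W,U_0,\dots,U_{k-1}$. Let $D\coloneqq X-Y$, $\zeta\coloneqq T\wedge\inf\{t:|D_t|\ge1\}$ and $D^*\coloneqq\sup_{t\le\zeta}|D_t|\le3$. Let $\Psi$ be one plus the supremum of $|b|+|A|$ on $\Ball(0,X^*+2)$. This variable has finite moments of all orders. Let $\G$ be the event that $\Psi\le1/h$ and that $|Z_t-y_k|\le\lambda\sqrt{H(y_k)}$ throughout every step. Since $N\le Ch^{-2}$, the complement of $\G$ is negligible.

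\emph{The error.} Put $X'\coloneqq Z+D$. Between grid points, monotonicity gives $\langle D,g(X')-g(Z)\rangle\le L|D|^2$. Hence
\[
 \langle D_t,\dot D_t\rangle\le L|D_t|^2+|D_t|\,r_t,\qquad r_t\coloneqq|b(X_t)-\dot K_t-g(X'_t)|+|g(Z_t)-g^h(Z_t)| .
\]
For $t<\zeta$, both $Z_t$ and $X'_t$ lie in $\Ball(0,X^*+2)$. So $r_t\le3\Psi$ and $|X'_t-X_t|=|Z_t-Y_t|\le h\Psi$. On $\G$ we also have $g^h(Z_t)=g(Z_t)$, and thus $r_t\le Lh\Psi+\osc_{h\Psi}(X_t)$. By \eqref{eq:occupation}, the variable $\mathcal R\coloneqq\int_0^\zeta r_t\D t$ satisfies $\|\mathcal R\|_{2p}\le C\lambda h$.

Next consider a step with $t_{k+1}\le\zeta$, on $\G$. If $\delta=H(y_k)>h_\circ$, then Lemma~\ref{lem:osc} and \eqref{eq:T3} give
\[
 |\vartheta_k|\le h_k\bigl(2L\lambda\sqrt\delta+Ch/\sqrt\delta\bigr)\le C\lambda h\sqrt{h_k}.
\]
If $H(y_k)=h_\circ$, then $|\vartheta_k|\le2\Psi h_k\le2\Psi h\sqrt{h_k}$. So $\mathcal Q\coloneqq(\sum_{t_{k+1}\le\zeta}|\vartheta_k|^2)^{1/2}$ satisfies $\|\mathcal Q\|_{2p}\le C\lambda h$.

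Expanding $e^{-2Lt}|D_t|^2$, we find
\[
 e^{-2LT}(D^*)^2\le2D^*\mathcal R+\mathcal Q^2+2\max_j\Bigl|\sum_{k<j}\mathbf 1_{\{t_{k+1}\le\zeta\}}e^{-2Lt_{k+1}}\langle D_{t_{k+1}-},\vartheta_k\rangle\Bigr| .
\]
The coefficient of $\vartheta_k$ is a function of $W,U_0,\dots,U_{k-1}$. So the sum is a martingale in $j$, and its square function is at most $D^*\mathcal Q$. The Burkholder--Davis--Gundy and Young inequalities give $\|D^*\|_{2p}\le C\lambda h$ for every $p$. In particular, $\{D^*\ge1\}$ is negligible. Outside this event, $\hat D\coloneqq\sup_{t\le T}|D_t|$ equals $D^*$. Since always $|Y_t|\le|x_0|+|\sigma W_t|+T/h$, we conclude that $\|\hat D\|_p\le C\lambda h$.

\emph{The number of steps.} Let $\Lambda\coloneqq2\hat D/h+\Psi+(1+2\sqrt{2d})\lambda$, so that $\|\Lambda\|_p\le C\lambda$ for every $p$. As $N\le Ch^{-2}$, we may discard a negligible event and work on $\G\cap\{\hat D<1,\ \Lambda\sqrt h\le1\}$. Consider a step other than the last with $h_k=\delta<h$. During this step,
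\[
 |X_t-y_k|\le\hat D+\delta\Psi+\lambda\sqrt\delta .
\]
The test \eqref{eq:T3} fails at $y_k$ for the step size $2\delta$. Since $\sqrt\delta\ge h/2$, all points used in that test lie in $\Ball(X_t,\Lambda\sqrt\delta)$. Hence $\osc_{\Lambda\sqrt\delta}(X_t)>h/\sqrt{2\delta}$ during the step. By \eqref{eq:occupation}, there are at most $C\,\Xi\Lambda\lambda/h$ such steps. Summing over the at most $C\lambda$ values of $\delta$ and taking expectations gives $\E[N]\le C\lambda^3/h$.
\end{proof}

\section{Computation of the adapted Wasserstein distance}\label{sec:aw}

Let $\mu,\nu$ be laws on $C([0,T],\R)$. A coupling of $\mu$ and $\nu$ is \emph{bicausal} if, at each time, the past of either path is conditionally independent of the whole of the other path, given the past of the latter. The \emph{adapted Wasserstein distance} is defined by
\[
 \AW_p^p(\mu,\nu)\coloneqq\inf_{\pi\text{ bicausal}}\E^\pi\biggl[\int_0^T|\omega_t-\bar\omega_t|^p\D t\biggr],
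\]
where $(\omega,\bar\omega)$ is the canonical process. For laws of SDEs, the \emph{synchronous coupling} drives both equations with one Brownian motion. Its optimality for scalar equations is proved under various conditions in \cite{BiTa19,BaKaRo22,HiRo24,JiLi26}. We consider scalar equations
\begin{equation}\label{eq:scalar}
 \ds X_t=g(X_t)\D t+\sigma(X_t)\D W_t,\qquad X_0=x_0,
\end{equation}
under \cite[Assumption 4.1]{HiRo24} with the growth condition removed.

\begin{assumption}\label{ass:scalar}
There is a finite set $\mathcal Z\subset\R$ such that:
\begin{enumerate}[label=(\roman*)]
 \item on each component of $\R\setminus\mathcal Z$, the drift $g$ is one-sided Lipschitz, and is Lipschitz on bounded subsets;
 \item $\sigma\colon\R\to[0,\infty)$ is Lipschitz and does not vanish on $\mathcal Z$.
\end{enumerate}
\end{assumption}

The jumps of $g$ may have either sign. They are removed by the transformation of Leobacher and Sz\"olgyenyi \cite{LeSz17}, which depends only on the jumps and on the values of $\sigma$ on $\mathcal Z$; see \cite[Section 4.1]{HiRo24}. This is an increasing bi-Lipschitz map $\T\colon\R\to\R$, equal to the identity outside a compact set. Its derivative $\T'$ is Lipschitz, $\T''$ is piecewise Lipschitz, and $g\T'+\frac12\sigma^2\T''$ extends continuously across $\mathcal Z$. Set
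\[
 \tilde g\coloneqq\bigl(g\T'+\tfrac12\sigma^2\T''\bigr)\circ\T^{-1},\qquad\tilde\sigma\coloneqq(\sigma\T')\circ\T^{-1}.
\]
Then $\tilde\sigma$ is Lipschitz. The function $\tilde g$ is locally Lipschitz and equals $g$ outside a compact set, so it is one-sided Lipschitz with some constant $\tilde L$.

\begin{corollary}\label{cor:scalar}
Suppose that Assumption~\ref{ass:scalar} holds. Let $Y$ be the scheme of Definition~\ref{def:scheme} for $A=\tilde L\,\id-\tilde g$, $b=\tilde L\,\id$, the diffusion coefficient $\tilde\sigma$ and the initial value $\T(x_0)$. Then \eqref{eq:scalar} has a unique strong solution $X$, the bound \eqref{eq:cost} holds, and \eqref{eq:error} holds for every $p\ge1$ with $\T^{-1}(Y)$ and $\T^{-1}(\uY)$ in place of $Y$ and $\uY$.
\end{corollary}

\begin{proof}
The function $A$ is continuous and non-decreasing, so Assumption~\ref{ass:main} holds. By It\^o's formula, as in \cite{LeSz17}, $X$ solves \eqref{eq:scalar} if and only if $\T(X)$ solves the equation with coefficients $(\tilde g,\tilde\sigma)$. The claim follows from Theorem~\ref{thm:main} and the Lipschitz continuity of $\T^{-1}$.
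\end{proof}

For these equations, the order $1/(p(p-1))$ of \cite[Theorem 4.18]{HiRo24} thus improves to the optimal order for all $p>2$, up to logarithms and by means of a different scheme.

\begin{theorem}\label{thm:aw}
Let $(g,\sigma)$ and $(\bar g,\bar\sigma)$ satisfy Assumption~\ref{ass:scalar}, let $\mu,\nu$ be the laws of the corresponding solutions $X,\bar X$ started from $x_0$, and let $p\ge1$. For each $\varepsilon\in(0,1/2]$ there is an estimator of $\AW_p^p(\mu,\nu)$ with root mean square error at most $C\varepsilon$ that uses at most $C\varepsilon^{-2}\log^9(1/\varepsilon)$ steps on average.
\end{theorem}

\begin{proof}
We first deduce from \cite{HiRo24} that the synchronous coupling is optimal. For large $R$, let $g^R(x)\coloneqq g((x\wedge R)\vee(-R))$, and define $\bar g^R$ likewise. These drifts are piecewise Lipschitz, so the synchronous coupling of the corresponding solutions $X^R,\bar X^R$ attains $\AW_p$, by \cite[Theorem 4.22]{HiRo24}. We have $xg^R(x)\le C(1+x^2)$ uniformly in $R$, so all moments of $\sup_t|X^R_t|$ are bounded in $R$. Also $X^R=X$ until the exit time from $[-R,R]$. Hence $\sup_t|X^R_t-X_t|\to0$ in $L^p$, and likewise for $\bar X$. By \cite[Proposition 2.2]{BaKaRo22}, the bicausal couplings are exactly the joint laws obtained by driving the two equations with correlated Brownian motions. We fix such a pair, compare its cost with the synchronous cost for $(X^R,\bar X^R)$, and let $R\to\infty$. This shows that $\AW_p^p(\mu,\nu)=\E[P]$, where $P\coloneqq\int_0^T|X_t-\bar X_t|^p\D t$ and both equations are driven by $W$.

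We now use the multilevel method of Giles \cite{Gi08}. For $j\ge2$, define $P_j$ in the same way as $P$, from the piecewise constant approximations of Corollary~\ref{cor:scalar} with $h=2^{-j}$. Set $P_1\coloneqq0$. The corollary, the moment bounds and H\"older's inequality give $\|P-P_j\|_2\le C2^{-j/2}$. The schemes needed for $P_j-P_{j-1}$ can be run on one Brownian path by merging their grids, since each scheme knows its next grid point in advance.

Let $j_*\coloneqq\lceil2\log_2(1/\varepsilon)\rceil$. For $2\le j\le j_*$, average $\lceil j_*\varepsilon^{-2}2^{-j}\rceil$ independent copies of $P_j-P_{j-1}$, independently for each $j$, and add these averages. The bias is at most $C\varepsilon$ and the variance is at most $C\varepsilon^2$. By \eqref{eq:cost}, the expected number of steps is at most
\[
 C\sum_{j\le j_*}(j_*\varepsilon^{-2}+2^j)\,j^7\le C\varepsilon^{-2}j_*^9.\qedhere
\]
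\end{proof}

\begin{remark}
Under Assumption~\ref{ass:main}, in any dimension, the same estimator computes $\E[\varphi(X)]$ at the same cost for every Lipschitz functional $\varphi$ on $L^p([0,T],\R^d)$. It also computes the cost of the synchronous coupling of two such equations. For $d\ge2$ that coupling need not be optimal \cite[Section 5]{BaKaRo22}, and its cost is then only an upper bound for $\AW_p^p$.
\end{remark}

\appendix
\section{Proofs from Section \ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:polytope}]
We may assume that $x=0$ and $F(0)=0$. For $v,w\in\mathcal V$, let $[v,w]\coloneqq\langle F(v),w\rangle+\langle F(w),v\rangle$. By monotonicity,
\[
 [v,w]\le\langle F(v),v\rangle+\langle F(w),w\rangle\le2h^2.
\]
Since $[v,w]+[v,-w]+[-v,w]+[-v,-w]=0$, we also have $[v,w]\ge-6h^2$. Write $y$ as a convex combination $\sum_w\lambda_ww$. Then $\sum_w\lambda_w\langle F(y),w-y\rangle=0$, and so \eqref{eq:firm} gives
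\[
 \sum_w\lambda_w|F(w)-F(y)|^2\le\sum_w\lambda_w\langle F(w),w-y\rangle=\sum_w\lambda_w\langle F(w),w\rangle-\frac12\sum_{v,w}\lambda_v\lambda_w[v,w]\le4h^2 .
\]
Thus $|F(w)-F(y)|\le2h$ for some $w\in\mathcal V$. Finally, $|F(w)|\le h$ by \eqref{eq:firm}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detect}]
If $|F_\delta|>8h$ everywhere, take $G=0$. Otherwise, let $\mathcal N$ be the normal cone operator of $\Ball(0,9h)$. The domain of $(\delta A)^{-1}$ contains the range of $F_\delta$, so it meets the interior of this ball. Hence $(\delta A)^{-1}+\mathcal N$ is maximal monotone, and its resolvent
\[
 \hat F\coloneqq\bigl(\id+(\delta A)^{-1}+\mathcal N\bigr)^{-1}
\]
satisfies \eqref{eq:firm} and $|\hat F|\le9h$. The cone $\mathcal N(v)$ contains $0$ when $|v|\le9h$, and equals $\{0\}$ when $|v|<9h$. Therefore $\hat F(y)=F_\delta(y)$ whenever $|F_\delta(y)|\le9h$ or $|\hat F(y)|<9h$. We set $G\coloneqq\hat F/(9h)$.

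Let $x,S,s,w$ be as in the statement, with $w=\sqrt s\,Sv$ and $v=\pm e_i$. Then $\hat F(x)=F_\delta(x)$, and we claim that
\begin{equation}\label{eq:truncated}
 \langle\hat F(x+w)-\hat F(x),w\rangle\ge h^2 .
\end{equation}
If $|\hat F(x+w)|<9h$, this is the hypothesis. Otherwise $|\hat F(x+w)-\hat F(x)|\ge h$, and the claim follows from \eqref{eq:firm}.

Define $\varphi(u)\coloneqq\sqrt s\,S^\top\hat F(x+\sqrt s\,Su)$ for $u\in\R^n$. This map is Lipschitz and monotone, so $\partial_j\varphi_j\ge0$ almost everywhere for each $j$. Gaussian integration by parts gives
\[
 \E[\operatorname{div}\varphi(\xi)]=\E[\langle\varphi(\xi),\xi\rangle]=9hs\,q_G(x,S,s).
\]
Let $Q\coloneqq\sqrt2\,e^4\,\E[\operatorname{div}\varphi(\xi)]$, and let $\xi'$ be $\xi$ with its $i$th coordinate divided by $\sqrt2$. The density of $tv+\xi'$ is at most $\sqrt2\,e^{t^2}$ times that of $\xi$. So $\E[\operatorname{div}\varphi(tv+\xi')]\le Q$ for $|t|\le2$. Put $\chi(t)\coloneqq\E[\langle\varphi(tv+\xi'),v\rangle]$. For $|t|\le2$ we obtain, integrating by parts again for the second bound,
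\[
 \chi'(t)=\E[\partial_i\varphi_i(tv+\xi')]\le Q,\qquad\E[\langle\varphi(tv+\xi'),\xi'\rangle]\le Q .
\]
By monotonicity of $\varphi$,
\begin{align*}
 0&\le\E[\langle\varphi(2v+\xi')-\varphi(v),v+\xi'\rangle]\le\chi(2)+Q-\langle\varphi(v),v\rangle,\\
 0&\le\E[\langle\varphi(-v+\xi')-\varphi(0),-v+\xi'\rangle]\le-\chi(-1)+Q+\langle\varphi(0),v\rangle .
\end{align*}
Adding these inequalities and using \eqref{eq:truncated}, we find
\[
 h^2\le\langle\varphi(v)-\varphi(0),v\rangle\le\chi(2)-\chi(-1)+2Q\le5Q=45\sqrt2\,e^4\,hs\,q_G(x,S,s).\qedhere
\]
\end{proof}

\section{Proofs from Section \ref{sec:main}}\label{app:moments}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
We follow the interior ball argument of \cite{Ce98}. By translation we may assume that $z=0$, and it suffices to take $p\ge2$. Comparing $a\in A(x)$ with an element of $A(\rho a/|a|)$ gives
\begin{equation}\label{eq:interior}
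 \langle a,x\rangle\ge\rho|a|-\kappa(|x|+\rho).
\end{equation}
Similarly, apply \eqref{eq:solution} with constant paths $u$ ranging over a countable dense subset of the sphere of radius $\rho$. This gives
\begin{equation}\label{eq:interior-K}
 \langle X_t,\ds K_t\rangle\ge\rho\D|K|_t-\kappa(|X_t|+\rho)\D t .
\end{equation}

Let $U\ge0$ be bounded and predictable, and let $R_t=\int_0^tU_s\D\Theta_s$. At a jump time $s$ of $N$, the process $R^p$ increases by at most $p(R_{s-}+U_s)^{p-1}U_s\delta_s$. Taking compensators, $\E[R_t^p]\le C\int_0^t\E[R_s^p+U_s^p]\D s$. So Gronwall's lemma gives
\begin{equation}\label{eq:Theta}
 \E\Bigl[\Bigl(\int_0^tU_s\D\Theta_s\Bigr)^p\Bigr]\le C\int_0^t\E[U_s^p]\D s,\qquad t\le T+1 .
\end{equation}
The choice $U=1$ bounds the moments of $\Theta_{T+1}$.

Consider a jump of the scheme, and write $y=Y_{t_{k+1}-}$, $u=J_{h_k}(y)$ and $f=y-u\in h_kA(u)$. Then $|u|\le|y|+\kappa$, and \eqref{eq:interior} gives
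\[
 |y|^2\ge|u|^2+2\langle u,f\rangle\ge|u|^2+2\rho|f|-2h_k\kappa(|u|+\rho).
\]
Since $Y_{t_{k+1}}=u+h_kb(Y_{t_k})$, it follows that
\[
 |Y_{t_{k+1}}|^2+2\rho|f|\le|y|^2+Ch_k\bigl(1+|y|^2+|Y_{t_k}|^2\bigr).
\]
Let $Y^*_t\coloneqq1+\sup_{s\le t}|Y_s|^2$. Applying It\^o's formula between the jumps, we get
\[
 Y^*_t+\K_t\le C+C\int_0^tY^*_{s-}(\ds s+\ds\Theta_s)+C\sup_{r\le t}\Bigl|\int_0^r\langle Y_s,S_s\D W_s\rangle\Bigr| .
\]
Let $\tau_j\coloneqq\inf\{t:Y^*_t>j\}$. By \eqref{eq:Theta} and the Burkholder--Davis--Gundy inequality, for $t\le T+1$,
\[
 \E\bigl[(Y^*_{t\wedge\tau_j}+\K_{t\wedge\tau_j})^p\bigr]\le C+C\int_0^t\E\bigl[(Y^*_{s-})^p\mathbf 1_{\{s\le\tau_j\}}\bigr]\D s<\infty .
\]
Gronwall's lemma and monotone convergence give the bounds for $Y$ and $\K$. By \eqref{eq:interior-K} and It\^o's formula, the pair $(X,|K|)$ satisfies the same inequalities without the term in $\Theta$, and we conclude in the same way.
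\end{proof}

\end{document}
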